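\documentclass{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\ve}[1]{\mathbf{#1}}
\newcommand{\beats}{\trianglerighteq}
\DeclareMathOperator{\rank}{rank}

\newcommand{\defproblem}[3]{%
  \par\medskip\noindent
  \fbox{\begin{minipage}{.96\linewidth}
    #1\\[2pt]
    \begin{tabular}{@{}l@{\ }p{.9\linewidth}@{}}
      \emph{Input:} & #2\\
      \emph{Task:} & #3
    \end{tabular}
  \end{minipage}}\par\medskip}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Voting and Bribing, One Voter at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Knop, Kouteck\'y and Mnich proved that $\R$-\textsc{Multi-Bribery}, a common generalization of many bribery and control problems, is fixed-parameter tractable in the number of candidates. Their theorem covers natural scoring protocols, C1 rules, SP-AV, maximin, Bucklin, fallback and Kemeny, with single-exponential run time for all but the last. Its proof rests on the theory of $n$-fold integer programming.

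We give an elementary proof of the whole theorem, with slightly better run times. The algorithm inserts the voters one by one and maintains an optimal solution. A pigeonhole argument shows that each insertion changes the solution on few voters, so a shortest path computation performs the update. The proof uses no Graver bases, no linear programming and no Steinitz lemma.
\end{abstract}

\section{Introduction}\label{sec:intro}
In a bribery problem we are given an election with a set $C$ of $m$ candidates and a set $V$ of $n$ voters, together with prices for altering the votes. We look for the cheapest alteration after which a designated candidate $c^\star$ wins under a fixed voting rule $\R$. Such problems are often $\mathsf{NP}$-hard~\cite{FHH,EFS}. As many elections have few candidates, one asks for \emph{fixed-parameter algorithms}, whose run time is a function of $m$ times a polynomial in the input length.

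\paragraph{$\R$-\textsc{Multi-Bribery}.}
Knop, Kouteck\'y and Mnich~\cite{KKM} introduced a problem in which the briber may swap adjacent candidates in a vote, change how many candidates a voter approves, and add or remove voters. All voters set their own prices, which may be negative. Special cases include \textsc{Swap Bribery}, \textsc{Shift Bribery}, \textsc{\$Bribery}, and control by adding or deleting voters.

The classical approach to few candidates groups equal voters and applies Lenstra's algorithm~\cite{Lenstra}; see Dorn and Schlotter~\cite{DS}. It leads to double-exponential run times, and the grouping breaks down when prices are individual. Bredereck et al.~\cite{Nine} therefore asked for direct combinatorial algorithms, and for the complexity of \textsc{Swap Bribery} with individual prices. Knop et al.\ answered the second question for many rules, using an algorithm for $n$-fold integer programs (IPs) due to Hemmecke, Onn and Romanchuk~\cite{HOR}.

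\subsection{Our Contribution}
We prove the main theorem of Knop et al.~\cite[Theorem~1]{KKM} from first principles, in the following form.

\begin{theorem}\label{thm:main}
$\R$-\textsc{Multi-Bribery} with $m$ candidates and $n$ voters can be solved in time
\begin{itemize}
\item $2^{O(m^6)}\cdot n^2$ if $\R$ is a natural scoring protocol, a C1 rule, SP-AV, maximin, Bucklin or fallback, and
\item $2^{O(m!^3\log m)}\cdot n^2$ if $\R$ is the Kemeny rule.
\end{itemize}
In particular, it is fixed-parameter tractable parameterized by $m$ for all these rules.
\end{theorem}

Table~\ref{tab:results} compares these bounds with the original ones. We count an addition or comparison of costs as one step. The costs we compute have $O(\log(nmW))$ bits, where $W\ge1$ bounds the absolute values of the finite prices, so counting bit operations adds only this factor. (The analysis in~\cite{KKM} also has a factor for the encoding length of the prices.) Thus, if $n$ is read as the input length, the bounds hold for bit operations with $n^3$ in place of $n^2$, which still implies the original statement.

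\begin{table}[htb]
\centering
\begin{tabular}{lll}
\toprule
voting rule & Knop et al.~\cite{KKM} & Theorem~\ref{thm:main}\\
\midrule
natural scoring protocols, C1, SP-AV & $2^{O(m^6\log m)}\cdot n^3$ & $2^{O(m^6)}\cdot n^2$\\
maximin, Bucklin, fallback & $2^{O(m^6\log m)}\cdot n^4$ & $2^{O(m^6)}\cdot n^2$\\
Kemeny & $2^{O(m!^6\log m)}\cdot n^3$ & $2^{O(m!^3\log m)}\cdot n^2$\\
\bottomrule
\end{tabular}
\caption{\label{tab:results}Run times for $\R$-\textsc{Multi-Bribery}.}
\end{table}

Forbidding actions by infinite prices gives the special cases. For example:

\begin{corollary}
For the rules of Theorem~\ref{thm:main}, $\R$-\textsc{Swap Bribery} and $\R$-\textsc{Shift Bribery} with individual swap prices can be solved within the same time bounds.
\end{corollary}

\subsection{Our Approach}
Each way of bribing a voter has a price and contributes a small integer vector to the count of the votes. We must pick one vector per voter so that the sum reaches a target. We allow a voter to contribute less than the vector we paid for and, at a prohibitive price, any small vector at all. Then we may ask for the target to be met exactly. Moreover, every initial segment of the voters can meet this same target, since an additional voter can contribute zero.

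This permits induction on the number of voters. When a voter is added, some new optimum differs from the old one on a number of voters that is bounded in terms of $m$. Otherwise the differences would contain a zero-sum subfamily avoiding the new voter, and the old optimum is already best possible on such a subfamily. The running sum of the differences therefore stays in a box whose size is independent of $n$, and dynamic programming finds the new optimum.

\subsection{Related Work}
To our knowledge, the simplest earlier route to the theorem takes one binary variable for each voter and each possible ballot, and then invokes an algorithm for \emph{combinatorial} $n$-fold IPs. Knop et al.~\cite{KKMcomb} introduced these programs and applied them to \textsc{Swap Bribery}. The algorithms of~\cite{HOR,KKMcomb} and of Eisenbrand, Hunkenschr\"oder and Klein~\cite{EHK} bound the elements of a Graver basis, in the last case through the Steinitz lemma. They then find a feasible solution, improve it repeatedly, and prove that the improvements converge quickly. Cslovjecsek et al.~\cite{CEHRW} instead solve a strengthened linear relaxation and prove a proximity theorem for it. The later algorithms among these yield a better dependence on $m$ than Theorem~\ref{thm:main}; our aim is a short proof. Induction on the voters replaces the feasibility phase, the convergence analysis and the relaxation, and sorting replaces the Steinitz lemma.

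There are also direct algorithms for combinatorial $n$-fold IPs, by Rohwedder~\cite{Rohwedder}, Gupta et al.~\cite{GJSZ}, and Jansen, Ohnesorge and Schumacher~\cite{JOS}. With $n$ blocks and $d$ linking constraints, their run times contain a factor $n^{O(d)}$. Under individual prices each voter is a block, so they do not give fixed-parameter tractability here.

Our ingredients have precedents. Applying the pigeonhole principle to bounded prefix sums, as in Lemma~\ref{lem:split}, follows Eisenbrand and Weismantel~\cite{EW} and~\cite{EHK}. The ordering in that lemma is the one by which Rohwedder~\cite{Rohwedder} interleaves blocks. He applies the Steinitz lemma inside each block, whereas our classes consist of equal vectors and need no further ordering. The exchange in Lemma~\ref{lem:stable} is the usual argument for sensitivity theorems, going back to Cook et al.~\cite{CGST}. Dynamic programs over the running sum of a change appear in~\cite{HOR,KKMcomb,EHK} and, for one-dimensional multiple-choice knapsack, in Pawlewicz~\cite{Pawlewicz}. Prohibitive prices are the big-$M$ method, and growing an instance one element at a time is the idea of iterative compression~\cite{RSV}. Our descriptions of the rules by linear inequalities are adapted from~\cite{DS,KKM}. What we contribute is the combination of these ideas into an induction that needs nothing else.

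\paragraph{Organization.}
Sect.~\ref{sec:problems} defines the bribery problem. Sect.~\ref{sec:menus} solves a selection problem for vectors, and Sect.~\ref{sec:algorithms} derives Theorem~\ref{thm:main} from it. Sect.~\ref{sec:conclusions} concludes.

\section{Voting and Bribing Problems}\label{sec:problems}
We recall the model of~\cite{KKM}, assuming $m\ge2$ and $n\ge1$.

\medskip\noindent\textbf{Elections.}
The \emph{ballot} of a voter $v$ consists of a linear order $\succ_v$ on $C$, an \emph{approval count} $a^v\in\{0,\dots,m\}$, and a \emph{status}, which is active or latent. We write $\rank(c,v)$ for the position of $c$ in $\succ_v$, the top position being~$1$. Only active voters affect the outcome.

\medskip\noindent\textbf{Actions.}
A \emph{swap} $(c,c')$ exchanges $c$ with a candidate $c'$ directly below it in $\succ_v$, and costs $\sigma^v(c,c')$. A set of swaps is \emph{admissible} if its members can be performed one after another in some order. A \emph{push action} adds $t$ to $a^v$, keeping it in $\{0,\dots,m\}$, and costs $\pi^v(t)$, where $\pi^v(0)=0$. An \emph{influence cost} $\iota^v$ is paid once if $v$ undergoes a swap or a nonzero push. A \emph{control change} activates a latent voter for $\alpha^v$ or deactivates an active one for $\delta^v$. Prices are integers of either sign, or $\infty$ for a forbidden action.

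\medskip\noindent\textbf{Voting rules.}
We define the rules through the following quantities, all taken over the active voters:
\begin{center}
\begin{tabular}{ll}
$N$ & the number of voters,\\
$N(c,c')$ & the number of voters with $c\succ_v c'$,\\
$T_k(c)$ & the number of voters with $\rank(c,v)\le k$, for $0\le k\le m$,\\
$F_k(c)$ & the number of voters with $\rank(c,v)\le\min\{k,a^v\}$, for $0\le k\le m$,\\
$S(c)$ & the sum of $s_{\rank(c,v)}$, for a given vector $(s_1,\dots,s_m)$,\\
$A(R)$ & the sum of the numbers of pairs on which $\succ_v$ agrees with a ranking $R$ of $C$.
\end{tabular}
\end{center}
A \emph{natural scoring protocol} is given by integers $m\ge s_1\ge\dots\ge s_m\ge0$ and elects the maximizers of $S(c)$. A \emph{C1 rule} depends only on the \emph{majority relation}, that is, on the signs of the numbers $N(c,c')-N(c',c)$. As in~\cite{KKM}, the time to evaluate such a rule on a majority relation, which depends on $m$ alone, is not counted. \emph{Maximin} elects the maximizers of $\min_{c'\ne c}N(c,c')$.

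\emph{Bucklin} takes the least $k$ for which some candidate has $T_k(c)>N/2$, and elects the maximizers of $T_k(c)$. \emph{SP-AV} elects the maximizers of $F_m(c)$. \emph{Fallback} is Bucklin with $F_k$ in place of $T_k$, except that SP-AV is used if no suitable $k$ exists. \emph{Kemeny} elects the top candidates of the rankings that maximize $A(R)$.

\defproblem{$\R$-\textsc{Multi-Bribery}\hfill Parameter: $m$}
{An election $(C,V)$, a candidate $c^\star\in C$, and the prices $\sigma^v,\pi^v,\iota^v,\alpha^v,\delta^v$ of all voters.}
{Find admissible swaps, push actions and control changes of least total cost after which $c^\star$ wins under $\R$, or report that there are none.}

\section{Selecting from Menus}\label{sec:menus}
This section contains the whole algorithm and does not mention elections.

\subsection{The selection problem}
Let $d,\Delta\ge1$ be integers and let $B=\{-\Delta,\dots,\Delta\}^d$. Vectors are compared coordinatewise.

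\defproblem{\textsc{Menu Selection}}
{A target $\ve b\in\{0,1\}^d$ and $n$ \emph{menus}. Each menu is a nonempty list of at most $L$ \emph{items} $(\ve g,p)$, with a vector $\ve g\in B$ and a price $p\in\Z$.}
{Select an item $(\ve g^i,p^i)$ from the $i$-th menu, for each $i$, so that $\sum_i\ve g^i\ge\ve b$ and $\sum_i p^i$ is minimum, or report that no selection reaches $\ve b$.}

\begin{theorem}\label{thm:menu}
\textsc{Menu Selection} can be solved in time $(4\Delta+1)^{O(d^3)}\cdot(n^2+nL)$.
\end{theorem}

We need one fact about integer vectors. Put $q=4\Delta+1$ and $K=q^{d(d+1)}$.

\begin{lemma}\label{lem:split}
Every family of more than $K$ vectors from $\{-2\Delta,\dots,2\Delta\}^d$ with sum $\ve0$ can be split into two nonempty subfamilies with sum $\ve0$.
\end{lemma}

\begin{proof}
If a vector $\ve u$ occurs $n_{\ve u}\ge1$ times, label its copies $1/n_{\ve u},\,2/n_{\ve u},\dots,n_{\ve u}/n_{\ve u}$. Sort the whole family by label, breaking ties arbitrarily. Consider a nonempty prefix, and let $\tau$ be its last label. It contains all copies with a label below $\tau$ and none with a label above $\tau$. So the number $r_{\ve u}$ of copies of $\ve u$ in it satisfies $\tau n_{\ve u}-1\le r_{\ve u}\le\tau n_{\ve u}$. Since $\sum_{\ve u}n_{\ve u}\ve u=\ve0$ and there are at most $q^d$ distinct vectors $\ve u$,
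\[
\Bigl\|\sum_{\ve u}r_{\ve u}\ve u\Bigr\|_\infty=\Bigl\|\sum_{\ve u}(r_{\ve u}-\tau n_{\ve u})\,\ve u\Bigr\|_\infty\le 2\Delta q^d .
\]
Hence the prefix sums take at most $(4\Delta q^d+1)^d\le K$ values, and two nonempty prefixes have the same sum. The members of the longer prefix that are not in the shorter one form the first subfamily, and all other members form the second.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:menu}}

\noindent\textbf{Meeting the target exactly.}
Take the largest absolute value of a price in each menu, and let $U$ be the sum of these $n$ numbers. For $\ve z\in B$, let $f_i(\ve z)$ be the least price of an item $(\ve g,p)$ of the $i$-th menu with $\ve g\ge\ve z$. If there is no such item, let $f_i(\ve z)=2U+1$. For $k=1,\dots,n$ consider the problem
\begin{equation}\tag{$P_k$}
\min\Bigl\{\,\sum_{i=1}^k f_i(\ve x^i)\Bigm|\ve x^1,\dots,\ve x^k\in B,\ \sum_{i=1}^k\ve x^i=\ve b\Bigr\}.
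\end{equation}

It suffices to solve $(P_n)$. Indeed, take a selection that reaches $\ve b$ and has total price $p$; note that $p\le U$. Lower the entries of its vectors one unit at a time, staying in $B$, until their sum equals $\ve b$. This is possible because lowering all entries to $-\Delta$ would make the sum negative. The result is a solution of $(P_n)$ of cost at most $p$. Conversely, a solution of $(P_n)$ that uses the value $2U+1$ costs at least $(2U+1)-U>U$. So a solution of cost at most $U$ uses only prices of items with $\ve g^i\ge\ve x^i$, and these items form a selection that reaches $\ve b$ at the same cost. Thus an optimum of $(P_n)$ yields an optimal selection if it costs at most $U$, and otherwise no selection reaches $\ve b$.

\medskip\noindent\textbf{Adding one menu.}
The only solution of $(P_1)$ is $\ve x^1=\ve b$. We solve $(P_2),\dots,(P_n)$ in turn.

\begin{lemma}\label{lem:stable}
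Let $k\ge2$, let $(\ve x^1,\dots,\ve x^{k-1})$ be optimal for $(P_{k-1})$, and put $\ve x^k=\ve0$. Then $(P_k)$ has an optimal solution $\ve y$ such that $\ve y^i\ne\ve x^i$ for at most $K$ indices $i$.
\end{lemma}

\begin{proof}
As $\ve x=(\ve x^1,\dots,\ve x^k)$ is feasible for $(P_k)$, an optimal solution $\ve y$ exists. Choose it so that $D=\{i\mid\ve y^i\ne\ve x^i\}$ is smallest, and suppose that $|D|>K$. The vectors $\ve y^i-\ve x^i$ with $i\in D$ sum to $\ve b-\ve b=\ve0$. By Lemma~\ref{lem:split}, $D$ splits into two nonempty parts, over each of which they sum to $\ve0$. Let $I$ be a part that does not contain $k$.

Exchange $\ve x^i$ and $\ve y^i$ for all $i\in I$, and call the results $\tilde{\ve x}$ and $\tilde{\ve y}$. Both still sum to $\ve b$, and their combined cost equals that of $\ve x$ and $\ve y$. Since $\tilde{\ve x}^k=\ve x^k=\ve0$, optimality for $(P_{k-1})$ shows that $\tilde{\ve x}$ costs at least as much as $\ve x$. Hence $\tilde{\ve y}$ costs at most as much as $\ve y$. So $\tilde{\ve y}$ is optimal and differs from $\ve x$ only on $D\setminus I$, contrary to the choice of $\ve y$.
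\end{proof}

\noindent\textbf{Finding the new optimum.}
Given $\ve x$ as in Lemma~\ref{lem:stable}, build a directed graph on the pairs $(i,\ve s)$ with $0\le i\le k$, $\ve s\in\Z^d$ and $\|\ve s\|_\infty\le2\Delta K$. For each $\ve z\in B$, put an arc
\[
(i-1,\ve s)\longrightarrow(i,\ \ve s+\ve z-\ve x^i)\qquad\text{of length } f_i(\ve z)
\]
whenever both ends are vertices. The vectors $\ve z$ along a path from $(0,\ve0)$ to $(k,\ve0)$ form a solution of $(P_k)$ whose cost is the length of the path. The optimum $\ve y$ of Lemma~\ref{lem:stable} is such a path, because each sum $\sum_{j\le i}(\ve y^j-\ve x^j)$ has at most $K$ nonzero terms, each of norm at most $2\Delta$. Therefore a shortest path gives an optimum of $(P_k)$.

The graph is acyclic and has at most $k(4\Delta K+1)^d\,|B|=k\cdot q^{O(d^3)}$ arcs. A shortest path is found layer by layer in linear time, whatever the signs of the lengths. We do this $n-1$ times, after tabulating the functions $f_i$ in time $q^{O(d)}\cdot nL$. Costs are only added and compared, and path lengths have absolute value at most $n(2U+1)$. This proves Theorem~\ref{thm:menu}.\qed

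\paragraph{Remark.}
The Steinitz lemma~\cite{GS} states that vectors in $\mathbb R^d$ of norm at most $r$ with sum $\ve0$ can be ordered so that all prefix sums have norm at most $dr$. Using that order in Lemma~\ref{lem:split} allows $K=(4d\Delta+1)^d$. The same algorithm then runs in time $(2d\Delta)^{O(d^2)}(n^2+nL)$, which matches the dependence on $d$ and $\Delta$ in~\cite{EHK,CEHRW}. We do not need this improvement.

\section{Single-Exponential Algorithms for Voting and Bribing}\label{sec:algorithms}
It remains to express $\R$-\textsc{Multi-Bribery} through \textsc{Menu Selection}. Sect.~\ref{sec:setup} builds the menus, and Sect.~\ref{sec:rules} lists the winning conditions.

\subsection{General Setup}\label{sec:setup}
A \emph{bribe} of a voter $v$ consists of an admissible set of swaps, a push action (possibly zero), and the decision whether to change the status of $v$. It determines the new ballot of $v$ and a price, which includes the influence cost if that is due. A solution of $\R$-\textsc{Multi-Bribery} chooses one bribe for each voter and costs the sum of their prices.

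We list the bribes of $v$ by brute force. An admissible set is performed as a sequence of fewer than $m^2$ distinct swaps, each specified by one of $m-1$ positions. So there are at most $L=2(m+1)m^{m^2}$ bribes. We omit those with a forbidden action, and also those that swap a pair back and forth if the model excludes this. The empty bribe always remains. Each price has absolute value at most $(m^2+3)W$, which gives the bit lengths stated in Sect.~\ref{sec:intro}.

A \emph{tally} is a quantity $X=\sum_{v\in V}X(\beta_v)$, where $\beta_v$ is the ballot of $v$ after the bribery and $X(\beta)\in\{0,\dots,\Delta\}$. All six quantities of Sect.~\ref{sec:problems} are tallies, with latent ballots contributing zero. A \emph{system} is a list of comparisons between tallies, each of the form $X_j\ge Y_j$ or $X_j>Y_j$.

Given a system of $d$ comparisons, let $b_j=1$ if the $j$-th is strict and $b_j=0$ otherwise. For each bribe of $v$, with new ballot $\beta$ and price $p$, put the item
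\[
\Bigl(\bigl(X_j(\beta)-Y_j(\beta)\bigr)_{j=1}^d,\ p\Bigr)
\]
on the menu of $v$. Tallies are integers, so a selection reaches $\ve b$ exactly when the bribed election satisfies the system. By Theorem~\ref{thm:menu}, we find a cheapest bribery that satisfies the system, if one exists, in time
\begin{equation}\label{eq:time}
(4\Delta+1)^{O(d^3)}\cdot2^{O(m^2\log m)}\cdot n^2 .
\end{equation}

\subsection{Voting rules}\label{sec:rules}
For each rule we give systems such that $c^\star$ wins if and only if at least one of them holds. The algorithm solves them all and returns the cheapest bribery found. The symbol $\beats$ stands for $\ge$. Reading it as $>$ gives the variant in which $c^\star$ must be the only winner.

\medskip\noindent\textbf{(R1) Scoring protocols.}
There is one system: $S(c^\star)\beats S(c)$ for all $c\ne c^\star$. Here $d\le m$ and $\Delta=m$.

\medskip\noindent\textbf{(R2) C1 rules.}
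There is one system for each of the at most $3^{m^2}$ majority relations under which $c^\star$ wins (or wins alone, in the variant). It contains $N(c,c')>N(c',c)$ if $c$ defeats $c'$ in the relation, and both $N(c,c')\ge N(c',c)$ and $N(c',c)\ge N(c,c')$ if they tie. Here $d\le m^2$ and $\Delta=1$.

\medskip\noindent\textbf{(R3) Maximin.}
There is one system for each map $e\colon C\setminus\{c^\star\}\to C$ with $e(c)\ne c$ for all $c$:
\[
N(c^\star,c')\beats N(c,e(c))\qquad\text{for all } c,c'\ne c^\star .
\]
If it holds, then $c^\star$ wins, since the score of $c$ is at most $N(c,e(c))$. If $c^\star$ wins, it holds when each $e(c)$ attains the minimum in the score of $c$. There are at most $m^m$ systems, with $d\le m^2$ and $\Delta=1$.

\medskip\noindent\textbf{(R4) Bucklin.}
There is one system for each $k\in\{1,\dots,m\}$:
\[
2T_k(c^\star)>N,\qquad N\ge2T_{k-1}(c)\ \text{ for all } c,\qquad T_k(c^\star)\beats T_k(c)\ \text{ for all } c\ne c^\star .
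\]
As $T_k(c)$ is nondecreasing in $k$, this says that the election is decided in round $k$ and that $c^\star$ wins it. Here $d=2m$ and $\Delta=2$.

\medskip\noindent\textbf{(R5) SP-AV.}
There is one system: $F_m(c^\star)\beats F_m(c)$ for all $c\ne c^\star$. Here $d\le m$ and $\Delta=1$.

\medskip\noindent\textbf{(R6) Fallback.}
Take the $m$ systems of (R4) with $F$ in place of $T$. One further system covers the case that no round decides the election: it consists of (R5) and $N\ge2F_m(c)$ for all $c$. Here $d\le2m$ and $\Delta=2$.

\medskip
For each of (R1)--(R6) there are $2^{O(m^2)}$ systems. Moreover, either $d\le m^2$ and $\Delta=1$, or $d\le2m$ and $\Delta\le m$. By~\eqref{eq:time}, the total time is $2^{O(m^6)}\cdot n^2$.

\medskip\noindent\textbf{(R7) Kemeny.}
There is one system for each ranking $R$ with $c^\star$ on top:
\[
A(R)\beats A(R')\qquad\text{for all rankings } R' \text{ without } c^\star \text{ on top}.
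\]
One of these systems holds exactly when some ranking that maximizes $A$ has $c^\star$ on top (in the variant, when all such rankings do). There are $(m-1)!$ systems, with $d\le m!$ and $\Delta=m^2$. By~\eqref{eq:time}, the total time is $2^{O(m!^3\log m)}\cdot n^2$. This completes the proof of Theorem~\ref{thm:main}.\qed

\section{Conclusions and open problems}\label{sec:conclusions}
The proof uses two features of $\R$-\textsc{Multi-Bribery}: voters are bribed independently at additive cost, and winning is described by a few small systems of comparisons between tallies. It therefore applies to any other rule with such a description, and to an arbitrary table of prices for the ballots of each voter.

Our algorithm visits every voter. If the electorate consists of few types with multiplicities given in binary, the algorithm of~\cite{KKMcomb} depends only logarithmically on the multiplicities. It would be interesting to have an equally short proof of that result.

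\end{document}
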